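\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{case}{Case}
\DeclareMathOperator{\ex}{ex}
\newcommand{\eps}{\varepsilon}

\title{The Running Time of Bootstrap Percolation\\ for Almost Every Graph and Hypergraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For an $r$-uniform hypergraph $F$, each step of the \emph{$F$-bootstrap process} adds to a hypergraph all of the hyperedges that would complete a copy of $F$. Bollob\'as asked for the largest number $M_F(n)$ of steps that this process can take on $n$ vertices. We answer this question asymptotically for almost every $F$, in every uniformity $r\geq2$: the maximum running time is $1+o(1)$ times the Tur\'an number of the family obtained by deleting one hyperedge from $F$. For graphs, this is a formula of Erd\H{o}s--Stone type. The formula holds with high probability for a random $k$-vertex hypergraph $F$ of any density between the connectivity threshold and $1-\eps$. It also holds for an explicit class which includes all Steiner triple systems on at least $15$ points and all non-complete regular graphs containing the tenth power of a Hamilton path. Finally, we prove that there is a sharp threshold at expected degree $(\log k)/r$, where the maximum running time for a random $F$ jumps from at most $3$ to nearly $\binom nr$.
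\end{abstract}

\section{Introduction}

Bootstrap percolation is the name of a family of monotone infection processes, the first of which came from statistical physics~\cite{CLR} and from extremal graph theory~\cite{Bollobas68}. The version considered here is governed by a fixed $r$-uniform hypergraph (or \emph{$r$-graph}) $F$. The \emph{$F$-bootstrap process} begins with an $r$-graph $H_0$. For $t\geq1$, the $r$-graph $H_t$ is obtained from $H_{t-1}$ by adding each $r$-subset $h$ of $V(H_0)$ which lies in a copy of $F$ whose other hyperedges all belong to $H_{t-1}$. We think of the hyperedges of $H_t$ as \emph{infected}. The \emph{running time} $M_F(H_0)$ is the least $t$ with $H_t=H_{t+1}$, and $M_F(n)$ is its maximum over all $H_0$ with $n$ vertices. The problem of determining $M_F(n)$ was raised, for graphs, by Bollob\'as; see~\cite{BPRS} and the survey~\cite{FMSsurvey}.

The first results were about the complete $r$-graph $K_k^r$. In the case of graphs, Bollob\'as, Przykucki, Riordan and Sahasrabudhe~\cite{BPRS} and Matzke~\cite{Matzke} showed that $M_{K_4}(n)=n-3$, and Balogh, Kronenberg, Pokrovskiy and Szab\'o~\cite{BKPS} showed that $M_{K_k}(n)=\Theta(n^2)$ for $k\geq6$. Noel and Ranganathan~\cite{NR} began the study of higher uniformities by proving that $M_{K_k^r}(n)=\Theta(n^r)$ for $r\geq3$ and $k\geq r+2$. This was extended to $k=r+1$ by Hartarsky and Lichev~\cite{HL} and by Espuny D\'iaz, Janzer, Kronenberg and Lada~\cite{EJKL}.

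For graphs, Fabian, Morris and Szab\'o discovered that quadratic running time is typical. Let $G^r(k,p)$ be the random $r$-graph on $k$ vertices in which each $r$-set is a hyperedge independently with probability $p$. An event holds \emph{with high probability} if its probability tends to $1$ as $k\to\infty$. In statements about $M_F(n)$, the hypergraph $F$ is sampled first and is then kept fixed as $n\to\infty$.

\begin{theorem}[Fabian, Morris and Szab\'o~\cite{FMS3}]
\label{th:FMS}
Let $F=G^2(k,p)$. With high probability, $M_F(n)=O(1)$ if $p=o(\log k/k)$, and $M_F(n)=\Omega(n^2)$ if $p=\omega(\log k/k)$.
\end{theorem}

A general upper bound was found recently. Write $F-g$ for the result of deleting the hyperedge $g$ from $F$. For an $r$-graph or a finite family of $r$-graphs $\mathcal F$, let $\ex(n,\mathcal F)$ be the Tur\'an number and let $\pi(\mathcal F)=\lim_{n\to\infty}\ex(n,\mathcal F)/\binom nr$.

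\begin{theorem}[Liu, Nie, Piga and Sch\"ulke~\cite{LNPS}]
\label{th:LNPS}
For every $r$-graph $F$ and every $g\in E(F)$, we have $M_F(n)\leq(\pi(F-g)+o(1))\binom nr$.
\end{theorem}

These papers do not determine the leading constant for any $F$ whose running time has order $n^r$. We determine it for almost every $F$. Let
\[F^-:=\{F-g: g\in E(F)\}.\]

\begin{theorem}
\label{th:random}
Fix $r\geq2$ and $\eps>0$. Let $F=G^r(k,p)$, where $p=p(k)\leq1-\eps$, and let $d=p\binom{k-1}{r-1}$. Then the following hold with high probability.
\begin{enumerate}
\item[(i)] If $d\leq(1/r-\eps)\log k$, then $M_F(n)\leq3$ for all large $n$.
\item[(ii)] If $d\geq(1/r+\eps)\log k$, then $M_F(n)\geq(1-\eps)\binom nr$ for all large $n$.
\item[(iii)] If $d\geq(1+\eps)\log k$, then
\begin{equation}
\label{eq:main}
M_F(n)=(1+o(1))\ex(n,F^-)\qquad\text{as }n\to\infty.
\end{equation}
\end{enumerate}
\end{theorem}

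Taking $p=1/2$, we see that \eqref{eq:main} holds for all but a vanishing proportion of the $r$-graphs on $k$ labelled vertices. For graphs, the Erd\H{o}s--Stone--Simonovits Theorem turns \eqref{eq:main} into
\[M_F(n)=\left(1-\frac1{\chi^--1}+o(1)\right)\binom n2,\qquad\text{where }\chi^-:=\min_{g\in E(F)}\chi(F-g).\]
For $r\geq3$, Tur\'an densities are rarely known, and our proof uses no information about the extremal hypergraphs. Parts (i) and (ii) sharpen the threshold in Theorem~\ref{th:FMS} and extend it to all uniformities. They also show that, immediately above the threshold, nearly all $r$-sets can be infected one at a time.

Our second result gives an explicit condition for \eqref{eq:main}. Two vertices of an $r$-graph are \emph{adjacent} if some hyperedge contains both, and the \emph{shadow} is the graph of adjacent pairs. We call $F$ \emph{thick} if $V(F)$ is a union of cliques $D_1,\dots,D_j$ of its shadow, each of size at least $5r$, such that every $D_i$ with $i\geq2$ shares at least $5r$ vertices with one of the earlier cliques. For example, $F$ is thick if it has at least $5r$ vertices and its shadow contains the $5r$th power of a Hamilton path. An \emph{induced pair} is a pair of hyperedges whose union contains no third hyperedge. Following~\cite{FMS3}, $F$ is \emph{self-stable} if the $F$-bootstrap process started from $F$ itself infects nothing new.

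\begin{theorem}
\label{th:thick}
Let $r\geq2$. If $F$ is a thick, self-stable $r$-graph with an induced pair, then $M_F(n)=(1+o(1))\ex(n,F^-)$.
\end{theorem}

Every regular $r$-graph is self-stable, because moving a single hyperedge destroys regularity. Thus Theorem~\ref{th:thick} covers every non-complete regular graph containing the tenth power of a Hamilton path, every Steiner triple system on at least $15$ points, and every projective plane of order at least $5$. It does not cover complete $r$-graphs, which have no induced pair. Neither of the other two hypotheses can be omitted. Wheels whose rim has odd length at least $7$ are self-stable and have $\pi(F^-)=1/2$, but their running time is $o(n^2)$~\cite{FMS3}. The need for self-stability is shown in Proposition~\ref{prop:unstable}.

Section~\ref{sec:prelim} contains the upper bound in \eqref{eq:main} and a criterion for a process to be slow. In Section~\ref{sec:track}, we describe a construction which is designed to infect nearly all of a blow-up of a given $r$-graph, one hyperedge at a time, with the aid of only $o(n)$ further vertices. We use it to prove Theorem~\ref{th:thick} in Section~\ref{sec:thick} and Theorem~\ref{th:random} in Section~\ref{sec:random}. Two questions are posed in Section~\ref{sec:open}.

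\section{Preliminaries}
\label{sec:prelim}

Throughout the paper, $F$ is an $r$-graph with vertex set $V$, and $k=|V|$. A \emph{homomorphism} of $r$-graphs is a map of vertices which takes each hyperedge onto a hyperedge. An \emph{embedding} is an injective homomorphism. The \emph{link} of a vertex $v$ is the family of sets $h\setminus\{v\}$, where $h$ is a hyperedge containing $v$. We write $(m)_r=m(m-1)\cdots(m-r+1)$.

We use supersaturation in its usual form~\cite[Section~2]{Keevash}. If $\mathcal F$ is a finite family, $\delta>0$ is fixed and $n$ is large, then an $n$-vertex $r$-graph with at least $(\pi(\mathcal F)+\delta)\binom nr$ hyperedges contains $\Omega(n^{|V(J)|})$ copies of some $J\in\mathcal F$, and hence any fixed blow-up of $J$.

The first lemma is a version of Theorem~\ref{th:LNPS} for the whole family $F^-$. The argument is that of~\cite{LNPS}.

\begin{lemma}
\label{lem:upper}
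Suppose that $F$ has at least two hyperedges, and consider an $F$-bootstrap process on $n$ vertices. Let $G$ be formed by selecting at most two hyperedges from $E(H_t)\setminus E(H_{t-1})$ for each $t\geq1$. Then $|E(G)|\leq(\pi(F^-)+o(1))\binom nr$. In particular, $M_F(n)\leq(\pi(F^-)+o(1))\binom nr$.
\end{lemma}

\begin{proof}
Let $\varphi$ embed $F-g$ into $G$. All hyperedges of $\varphi(F)$ are eventually infected, and the last of them is infected at most one step after the second last. So there are distinct $g_1,g_2\in E(F)$, with $g_2\neq g$, whose images have infection times differing by at most one. Once $\varphi(g_1)$ is given, there are at most six choices for the hyperedge $\varphi(g_2)$ of $G$. Since $g_2\not\subseteq g_1$, there are only $O(n^{k-1})$ such embeddings. The result follows by supersaturation.
\end{proof}

\begin{lemma}
\label{lem:pattern}
For each $\delta>0$, there is an $r$-graph $P$ such that no member of $F^-$ has a homomorphism to $P$ and $r!|E(P)|/|V(P)|^r\geq\pi(F^-)-\delta$. If $r=2$ and $\chi^-\geq3$, then we can take $P=K_q$ with $q=\chi^--1$.
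\end{lemma}

\begin{proof}
Let $\mathcal G$ consist of the $r$-graphs on at most $k$ vertices which admit a homomorphism from a member of $F^-$. The $k$-fold blow-up of any member of $\mathcal G$ contains a member of $F^-$, and so $\pi(F^-)\leq\pi(\mathcal G)$. Take $P$ to be a large extremal $\mathcal G$-free $r$-graph. The last assertion follows from the Erd\H{o}s--Stone--Simonovits Theorem.
\end{proof}

As in~\cite{BPRS,BKPS,NR,FMS3}, our lower bounds come from chains of copies of $F$ in which each copy triggers the next.

\begin{lemma}
\label{lem:chain}
Let $h_0,\dots,h_T$ be distinct hyperedges of an $r$-graph $H$. Call a copy of $F$ in $H$ a \emph{$t$-copy} if it contains $h_t$ and $h_{t+1}$ and no other $h_i$. Suppose that
\begin{enumerate}
\item[(a)] there is a $t$-copy for each $0\leq t<T$, and
\item[(b)] for each $g\in E(F)$ and each embedding $\varphi$ of $F-g$ into $H$, we have $\varphi(g)\in E(H)$, and $\varphi(F)$ is a $t$-copy for some $t$.
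\end{enumerate}
Then $H_0:=H\setminus\{h_1,\dots,h_T\}$ has running time $T$.
\end{lemma}

\begin{proof}
Assume inductively that $H_t=H_0\cup\{h_1,\dots,h_t\}$. By (b), any hyperedge which is new at time $t+1$ belongs to $H$ and completes a $t'$-copy for some $t'$. Exactly one of $h_{t'}$ and $h_{t'+1}$ is then missing from $H_t$, so $t'=t$ and the new hyperedge is $h_{t+1}$. By (a), $h_{t+1}$ does become infected if $t<T$.
\end{proof}

\section{Laying the Track}
\label{sec:track}

We first construct the hyperedges $h_0,\dots,h_T$. They will make up most of a blow-up of $P$. The point of the next lemma is that boundedly many coordinatewise rules suffice to get from each of them to the next.

\begin{lemma}
\label{lem:track}
Let $1\leq s\leq r<m$ and $k\geq r$, and let $P$ be an $r$-graph with at least one hyperedge. There is a constant $c_0$ with the following property. For every set $X$ of size $N\geq4$, there is an $r$-graph $B$ with at most $m|V(P)|N+c_0$ vertices and at least $(m)_r|E(P)|N^r$ hyperedges, a partition of $V(B)$ into \emph{classes}, and an ordering $h_0,\dots,h_T$ of $E(B)$, such that the following hold.
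\begin{enumerate}
\item[(T1)] For each set $S$ of at most $k$ vertices, there is a homomorphism from $B[S]$ to $P$ under which vertices in the same class have the same image.
\item[(T2)] Each pair $(h_t,h_{t+1})$ is an induced pair of $B$.
\item[(T3)] These pairs are divided into at most $c_0$ \emph{types}. For each type, there are a non-empty set $\Sigma=\Sigma_1\times\dots\times\Sigma_r\subseteq X^r$ and injections $\mu_i,\nu_i:\Sigma_i\to V(B)$ such that the pairs of this type are precisely
\[\big(\{\mu_1(x_1),\dots,\mu_r(x_r)\},\{\nu_1(x_1),\dots,\nu_r(x_r)\}\big),\qquad x\in\Sigma.\]
Moreover, $\mu_i=\nu_i$ for exactly $r-s$ indices $i$. Each of the $r+s$ distinct maps has its image inside one class, and these $r+s$ classes are distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $X$ with $[N]$, and let $\mathcal A$ be the set of vectors in $[m]^r$ with distinct entries. Start with the vertex set $V(P)\times[m]\times X$, whose classes are the copies of $X$. Fix an ordering $(p_1,\dots,p_r)$ of each hyperedge of $P$ and, for all $a\in\mathcal A$ and $x\in X^r$, include the hyperedge
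\[\{(p_1,a_1,x_1),\dots,(p_r,a_r,x_r)\}.\]
For now we fix $(p_1,\dots,p_r)$ and denote this hyperedge by $(a,x)$.

We move through $X^r$ by the reflected Gray code, which sweeps back and forth much like the constructions of~\cite{NR}. Put $\sigma_i(x)=(-1)^{\sum_{j>i}(x_j-1)}$. Starting at $(1,\dots,1)$, repeatedly add $\sigma_i(x)$ to $x_i$, where $i$ is the least index with $x_i+\sigma_i(x)\in[N]$, and stop when there is no such index. The first coordinate sweeps through $[N]$ between consecutive moves of the others, so induction on $r$ shows that every point is visited exactly once. Divide $[N]$ into four parts: $\{1\}$, $\{N\}$, the other odd numbers and the other even numbers. This divides $X^r$ into $4^r$ boxes. The last point visited is a box by itself, and on each other box the move is the same at every point.

Next, we specify how $a$ moves. For each $i\in[r]$, choose an $s$-set $I_i\subseteq[r]$ containing $i$, and define a permutation $\rho_i$ of $\mathcal A$ as follows. If $s\geq2$, then $\rho_i$ cyclically shifts the entries in the positions $I_i$. If $s=1$, then $\rho_i$ replaces $a_i$ by the next element of $[m]$, in cyclic order, which is not an entry of $a$. In both cases, $\rho_i$ changes exactly the entries in $I_i$. If the Gray code goes from $x$ to $x'$ by changing coordinate $i$, then we let $(\rho_i(a),x')$ be the successor of $(a,x)$. As each $\rho_i$ is a permutation, this arranges all of our hyperedges into $(m)_r|E(P)|$ disjoint runs of length $N^r$.

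A hyperedge in the union of $(a,x)$ and its successor must choose, for each $j\in I_i$, either the old or the new vertex lying over $p_j$. If it makes choices of both kinds, then $s\geq2$ and two cyclically consecutive positions of $I_i$ receive the same element of $[m]$, which is not allowed. This gives (T2) within runs. We get (T3) within runs by letting the type record $(p_1,\dots,p_r)$, the vector $a$ and the box containing $x$.

It remains to join the runs, which we do with short connecting chains as in~\cite{BKPS,FMS3}. List the runs in any order and put $\ell=k+3r$. If $h$ ends one run and $h'$ begins the next, take a sequence $u_1,\dots,u_{\ell s+r}$ whose first $r$ terms list $h$, whose last $r$ terms list $h'$, and whose other terms are new vertices, each in a class of its own. Insert the hyperedges $\{u_{js+1},\dots,u_{js+r}\}$ for $0<j<\ell$. Each of them contains a new vertex, and no $r+s$ consecutive terms reach both ends of the sequence, so (T2) holds for all pairs. We make each new consecutive pair into a type of its own, in which $\Sigma$ is a single point.

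Finally, let $|S|\leq k$. In each connecting sequence, some new vertex is outside $S$. Send each new vertex before it to the term among the first $r$ whose index is congruent to its own modulo $r$. Treat the new vertices after it in the same way, using the last $r$ terms. Every inserted hyperedge contained in $S$ is sent onto $h$ or $h'$. Composing with the projection to $V(P)$ proves (T1).
\end{proof}

We call $B$ the \emph{track}. We now extend each of its consecutive pairs to a copy of $F$. We can afford only $o(N)$ further vertices, so each of them will record only a small part of $x$.

\begin{definition}
\label{def:host}
Let $e,f$ be an induced pair of $F$, let $R=e\cup f$, and let $B$ be given by Lemma~\ref{lem:track} with $s=|e\setminus f|$. Suppose that a function $\lambda_v$ on $X$ is given for each $v\in V\setminus R$. For $x\in X^r$, write $\lambda_v(x)=(\lambda_v(x_1),\dots,\lambda_v(x_r))$. For each type $\Gamma$, enumerate $e=\{y_1,\dots,y_r\}$ and $f=\{z_1,\dots,z_r\}$ so that $y_i=z_i$ if and only if $\mu_i=\nu_i$. For $x\in\Sigma$, define the \emph{standard map} $\varphi_{\Gamma,x}$ by
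\[\varphi_{\Gamma,x}(y_i)=\mu_i(x_i),\qquad\varphi_{\Gamma,x}(z_i)=\nu_i(x_i),\qquad\varphi_{\Gamma,x}(v)=(v,\Gamma,\lambda_v(x))\quad(v\notin R).\]
The triple $(v,\Gamma,\lambda_v(x))$ is a \emph{helper} with \emph{role} $v$, \emph{type} $\Gamma$ and \emph{label} $\lambda_v(x)$. Let $H$ be the $r$-graph whose vertices are the track vertices and the helpers, and whose hyperedges are the \emph{standard hyperedges} $\varphi_{\Gamma,x}(h)$ with $h\in E(F)$.
\end{definition}

Since $e,f$ is an induced pair, the hyperedges of $H$ with no helper are exactly those of $B$, and condition (a) of Lemma~\ref{lem:chain} holds.

In our applications, $|X|=Q^a$ for a prime $Q$, and each $\lambda_v$ takes at most $Q^b$ values on $X$, where $a$ and $b$ are constants with $rb<a$. There are then $O(Q^{rb})=o(N)$ helpers. Given $n$, we take the largest prime $Q$ for which $H$ has at most $n$ vertices. We then add isolated vertices to $B$, as singleton classes, until $H$ has exactly $n$ vertices. The ratio of consecutive primes tends to $1$, so $N\geq(1-o(1))n/(m|V(P)|)$ and
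\begin{equation}
\label{eq:length}
T\geq\left(\frac{(m)_r}{m^r}\cdot\frac{r!|E(P)|}{|V(P)|^r}-o(1)\right)\binom nr.
\end{equation}
In view of Lemma~\ref{lem:upper}, when $\pi(F^-)>0$ we can prove \eqref{eq:main} by verifying condition (b) of Lemma~\ref{lem:chain} for all $m>r$ and all of the $r$-graphs $P$ supplied by Lemma~\ref{lem:pattern}.

\section{Thick Hypergraphs}
\label{sec:thick}

We choose labels so that one helper knows little about $x$, while $2r$ helpers which agree in pairs determine it completely. The device is borrowed from Blom's key distribution scheme~\cite{Blom}, and the same linear algebra underlies Kalai's hyperconnectivity~\cite{Kalai}.

Let $Q>k$ be prime. Choose vectors $w_v\in\mathbb F_Q^{2r}$ for $v\in V\setminus R$ so that any $2r$ of them form a basis; distinct Vandermonde vectors will do. Let $X$ be the set of symmetric $2r\times2r$ matrices over $\mathbb F_Q$, and put $\lambda_v(M)=Mw_v$. Here $a=r(2r+1)$ and $b=2r$, so $rb<a$. Let $H$ be as in Definition~\ref{def:host}.

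For a type $\Gamma$ and any $x\in X^r$, let $U(\Gamma,x)$ consist of all helpers of $H$ of the form $(v,\Gamma,\lambda_v(x))$, together with $\mu_i(x_i)$ and $\nu_i(x_i)$ for those $i$ with $x_i\in\Sigma_i$. This set has at most $k$ elements. If it has exactly $k$, then $x\in\Sigma$ and $U(\Gamma,x)=\varphi_{\Gamma,x}(V)$.

\begin{lemma}
\label{lem:agree}
Let $S$ be a set of $2r$ pairwise adjacent helpers. There is a unique pair $(\Gamma,x)$ with $S\subseteq U(\Gamma,x)$. Moreover, every vertex adjacent to all of $S$ belongs to $U(\Gamma,x)$.
\end{lemma}

\begin{proof}
Two adjacent helpers lie in the image of one standard map. So they have the same type and distinct roles $u,v$, and the $i$th entries $b_u,b_v$ of their labels satisfy
\begin{equation}
\label{eq:sym}
w_u^{\mathsf T}b_v=w_v^{\mathsf T}b_u.
\end{equation}
Let $\Gamma$ be the common type of the helpers in $S$. The vectors of their roles form a basis, so there is a unique matrix $x_i$ with $x_iw_v=b_v$ for all of these roles $v$. It is symmetric by \eqref{eq:sym}. This proves the first assertion.

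Suppose that a helper with role $u$ is adjacent to all of $S$. Then it has type $\Gamma$, and $w_v^{\mathsf T}b_u=w_u^{\mathsf T}x_iw_v=w_v^{\mathsf T}x_iw_u$ for each vector $w_v$ of the basis. Hence $b_u=x_iw_u$, as required. A track vertex adjacent to all of $S$ equals $\mu_i(M)$ or $\nu_i(M)$, where $i$ and $M\in\Sigma_i$ are determined by the vertex because of (T3). Adjacency gives $Mw_v=x_iw_v$ on the basis, and so $M=x_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:thick}]
No member of $F^-$ is $r$-partite, so $\pi(F^-)>0$. Take $P$ from Lemma~\ref{lem:pattern}, construct $H$ as above, and let $\varphi$ embed $F-g$ into $H$. By (T1) and the choice of $P$, the image of $\varphi$ contains a helper.

Suppose that $\varphi(D_i)$ contains a helper, and let $D\subseteq D_i$ have at least $5r$ elements. In $F-g$, each vertex of $D\setminus g$ is adjacent to every other vertex of $D_i$. The track neighbours of a helper lie in at most $2r$ classes, and no two vertices of a class are adjacent in $H$. Therefore $\varphi(D\setminus g)$, which has at least $4r$ elements, contains a set $S$ of $2r$ pairwise adjacent helpers. By Lemma~\ref{lem:agree}, $\varphi(D_i)$ lies in the unique set $U(\Gamma,x)$ containing $S$.

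Now apply this with $D=D_i\cap D_{i'}$ whenever this intersection has at least $5r$ elements. We find that $\varphi(D_{i'})$ also contains $S$, and that it lies in the same set $U(\Gamma,x)$. As $F$ is thick, repeating this gives $\varphi(V)\subseteq U(\Gamma,x)$ for a single pair $(\Gamma,x)$. Since $\varphi$ is injective, $x\in\Sigma$ and $\varphi(V)=\varphi_{\Gamma,x}(V)$.

We claim that this set induces exactly $\varphi_{\Gamma,x}(F)$ in $H$. For hyperedges with no helper, this is (T2). A hyperedge in this set which contains a helper has the form $\varphi_{\Gamma,x'}(h)$. By (T3), $\varphi_{\Gamma,x'}(u)=\varphi_{\Gamma,x}(v)$ is only possible when $u=v$, so this hyperedge equals $\varphi_{\Gamma,x}(h)$. Thus $\varphi(F-g)\subseteq\varphi_{\Gamma,x}(F)$, and self-stability gives $\varphi(F)=\varphi_{\Gamma,x}(F)$. This verifies condition (b) of Lemma~\ref{lem:chain} and completes the proof.
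\end{proof}

The following graph is thick and has an induced pair, but is not self-stable.

\begin{proposition}
\label{prop:unstable}
If $k\geq12$ and $F$ is $K_k$ with one edge removed, then $M_F(n)\leq(2/3+o(1))\ex(n,F^-)$.
\end{proposition}

\begin{proof}
A missing edge becomes infected exactly when it lies in a $k$-set with at most two missing edges. Suppose that step $t$ infects only one edge, and that step $t+1$ infects an edge by means of the $k$-set $S$. If only one edge of $S$ were missing from $H_t$, then at most two would be missing from $H_{t-1}$, and $S$ would have been completed at time $t$. So step $t+1$ infects at least two edges. We can therefore choose the graph $G$ in Lemma~\ref{lem:upper} to have at least $3\lfloor M_F(n)/2\rfloor$ edges.
\end{proof}

\section{Random Hypergraphs}
\label{sec:random}

We may assume that $\eps$ is small. Put $\kappa=1/(10r)$. When $d>k^{1-\kappa}$, we will be able to apply Theorem~\ref{th:thick}. The main work is in the range
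\begin{equation}
\label{eq:range}
(1/r+\eps)\log k\leq d\leq k^{1-\kappa},
\end{equation}
which we assume until the final proof of this section. Apart from statements about $M_F(n)$, asymptotic notation now refers to $k\to\infty$, with implicit constants depending only on $r$ and $\eps$. Put
\[\beta:=d^{-\kappa/(20r^2)},\]
and note that $p=O(k^{-\kappa})$ and $d=o(\beta k)$. We use Chernoff's bounds freely, including the estimate $\mathbb P(Z\geq z)\leq(\mathrm e\,\mathbb EZ/z)^z$ for a binomial variable $Z$.

\begin{lemma}
\label{lem:typical}
With high probability, $F$ has the following properties.
\begin{enumerate}
\item[(R1)] For any disjoint sets $A_1,\dots,A_r$ of size at least $\beta k$, at least $\frac p2\prod_i|A_i|$ hyperedges meet all of them.
\item[(R2)] For $\theta\in\{\beta^{1/4},\beta^{r+2}\}$, each set $W$ of size at most $\theta^3k$ meets at most $\theta d|W|$ hyperedges in two or more vertices.
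\item[(R3)] If a set $Y$ of size at least $\beta k$ is coloured with at most $\beta^{r+1}d$ colours, then at least two hyperedges inside $Y$ have a repeated colour.
\item[(R4)] The maximum degree is $O(d)$. Any two vertices lie in at most $\beta d$ common hyperedges, and their links have at most $\beta d$ common members. Only $o(dk)$ hyperedges share two vertices with another hyperedge.
\item[(R5)] For any $Y\subseteq V$ and $\psi:Y\to V\setminus Y$, fewer than $\beta^{8r^2}dk$ hyperedges of $F$ are images under $\psi$ of hyperedges inside $Y$.
\item[(R6)] If $r=2$, then $\chi(F)=\Omega(d/\log d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (R1), the expected count is $\Omega(\beta^rdk)=\omega(k)$ and there are at most $(r+1)^k$ choices of sets, so Chernoff's bound suffices.

In (R2), if $|W|=w$, then the expected count is at most $rw^2d/k$. The probability of failure for $W$ is at most $(\mathrm erw/(\theta k))^{\theta dw}\leq(w/k)^{\theta dw/3}$. Since $\theta d\to\infty$, multiplying by $(\mathrm ek/w)^w$ and summing over $1\leq w\leq\theta^3k$ gives $o(1)$.

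In (R3), the number of $r$-subsets of $Y$ with a repeated colour is $\Omega(|Y|^r/(\beta^{r+1}d))$ by convexity. So the probability of failure for a given coloured set is $\exp(-\Omega(k/\beta))$. There are at most $d^k$ coloured sets, and $\log d=o(1/\beta)$.

In (R4), the degree bound holds because $d=\Omega(\log k)$. The next two counts are binomial with mean $O(dk^{-\kappa})$, so each exceeds $\beta d$ with probability $k^{-\omega(1)}$. The expected number of pairs of hyperedges sharing two vertices is $O(d^2)=o(dk)$.

For (R5), let $z=\lceil\beta^{8r^2}dk\rceil=\omega(k)$. A failure provides $z$ hyperedges inside $Y$ whose images are $z$ distinct hyperedges outside $Y$. The probability of this is at most
\[(k+1)^k\left(\mathrm ek^rp^2/z\right)^z\leq(k+1)^kk^{-\kappa z/2}=o(1).\]
Finally, (R6) follows from the first moment bound $3k\log d/d$ on the independence number.
\end{proof}

We call a set \emph{small} if it has at most $\beta^{3/4}k$ vertices. Any set of size $O(\beta k)$ is small. We will often use the following consequences of (R1) and (R2).
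\begin{enumerate}
\item[(R1$'$)] If $Y$ and $Y'$ are disjoint and each has size at least $2r\beta k$, then $\omega(k)$ hyperedges inside $Y\cup Y'$ meet both.
\item[(R2$'$)] Each non-empty small set $W$ has a vertex which lies in at most $r\beta^{1/4}d=o(d)$ hyperedges containing another vertex of $W$.
\end{enumerate}

The next lemma says that partial homomorphisms from $F$ to itself are close to the identity.

\begin{lemma}
\label{lem:almost}
Assume (R1)--(R5). Let $g\in E(F)$ and $Z\subseteq V$, and let $\psi$ be a homomorphism from $(F-g)[Z]$ to $F$. Then $\psi(v)=v$ for all but $O(\beta k)$ vertices $v\in Z$.
\end{lemma}

\begin{proof}
Call a vertex \emph{heavy} if it has more than $\beta^{-3r-6}$ preimages. There are at most $\beta^{3r+6}k$ heavy vertices. By (R2), they induce an $r^2\beta^{r+2}d$-degenerate subgraph of the shadow, which can therefore be properly coloured with at most $\beta^{r+1}d$ colours. Pull this colouring back along $\psi$. No hyperedge inside the coloured set, other than $g$, has a repeated colour. By (R3), fewer than $\beta k$ vertices are mapped to heavy vertices.

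Let $Z'$ consist of the remaining vertices $v\in Z$ with $\psi(v)\neq v$. The graph with edges $\{v,\psi(v)\}$ for $v\in Z'$ has at most one cycle in each component, and so it is $3$-colourable. Hence there is $Y\subseteq Z'$ with $|Y|\geq|Z'|/3$ and $\psi(Y)\cap Y=\emptyset$. If $|Y|\geq2r\beta k$, then $Y$ contains $\Omega(\beta^rdk)$ hyperedges of $F-g$ by (R1). At most $\beta^{-r(3r+6)}$ of them have any given image, so they have $\Omega(\beta^{3r^2+7r}dk)$ distinct images. This contradicts (R5), since $3r^2+7r<8r^2$.
\end{proof}

Below the connectivity threshold, $F$ has vertices of very small degree. The next lemma shows that they are far apart, and it is here that the constant $1/r$ enters. Given $\eta>0$, let $V_0$ be the set of vertices of degree less than $\eta d$. Let $V_1$ consist of $V_0$ and all vertices adjacent to a vertex of $V_0$.

\begin{lemma}
\label{lem:low}
There are constants $\eta,\gamma\in(0,1/4)$ such that, for a fixed set $A$ of $\lfloor\gamma k\rfloor$ vertices, the following hold with high probability.
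\begin{enumerate}
\item[(L1)] If $d\geq(1+\eps)\log k$, then $V_0=\emptyset$.
\item[(L2)] We have $|V_1|\leq\beta k$, no hyperedge lies inside $V_0$, and each $v\notin V_0$ lies in at most $2r$ hyperedges that meet $V_1\setminus\{v\}$.
\item[(L3)] Each vertex $v$ lies in at most $\eta d/2$ hyperedges that meet $A\setminus\{v\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $(1-\delta)(1+\eps)\geq1+\eps/2$. Then choose $\eta$ so small that, for $j\in\{1,r\}$, a binomial variable with mean $(1-o(1))jd$ is less than $j\eta d$ with probability at most $\mathrm e^{-(1-\delta)jd}$. This gives (L1). A given vertex violates (L3) with probability at most $(2\mathrm er\gamma/\eta)^{\eta d/2}$, which is at most $k^{-2}$ if $\gamma$ is small enough.

For (L2), we may now assume that $d\leq2\log k$. We have $\mathbb E|V_0|\leq k^{1-1/r}$ and $|V_1|\leq rd|V_0|$, so the first assertion follows from Markov's inequality.

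The expected number of connected subhypergraphs with at most $2r$ hyperedges is $O(kd^{2r})$. Condition on the presence of one of them, and select $r$ of its vertices. The number of other hyperedges meeting these vertices is binomial with mean $(1-o(1))rd$. So the probability that all $r$ are in $V_0$ is at most $\mathrm e^{-(1-\delta)rd}\leq k^{-1-\eps/2}$. Thus, with high probability, no such subhypergraph contains $r$ vertices of $V_0$. It follows that no hyperedge lies inside $V_0$, and that each vertex has fewer than $r$ vertices of $V_0$ within distance two in the shadow.

If a connected $r$-graph with $j\leq6$ hyperedges has more than one cycle in its vertex--hyperedge incidence graph, then it has fewer than $(r-1)j$ vertices. The expected number of these in $F$ is $O(d^6/k)=o(1)$. So, with high probability, any two vertices are joined by at most two paths of length at most four in the incidence graph of $F$. If $v\notin V_0$, then each hyperedge containing $v$ and meeting $V_1\setminus\{v\}$ begins such a path from $v$ to $V_0$. Hence there are at most $2r$ such hyperedges.
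\end{proof}

From now on, fix an $F$ which satisfies the conclusions of Lemmas~\ref{lem:typical} and~\ref{lem:low}. We select the induced pair, along with the vertices whose helpers will carry information.

\begin{lemma}
\label{lem:choice}
There are disjoint sets $C_1,\dots,C_{r+1}\subseteq A\setminus V_1$ of size $\Omega(k)$, and disjoint hyperedges $e,f$ whose union $R$ avoids $A\cup V_1$, such that the following hold.
\begin{enumerate}
\item[(C1)] However $C_j$ is split into two non-empty parts, at least two hyperedges inside $A\setminus V_1$ meet both parts.
\item[(C2)] For each $j$, every vertex of $R$ lies in $\Omega(d)$ hyperedges that meet $C_j$.
\item[(C3)] No hyperedge other than $e$ and $f$ contains two vertices of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide $A\setminus V_1$ into $r+1$ nearly equal sets $A_j$. Starting from the trivial partition of $A_j$, repeatedly split a part in two whenever this can be done so that at most one hyperedge inside $A\setminus V_1$ meets both new parts. At the end, at most $k$ hyperedges inside $A_j$ meet more than one part. If every part had size at most $|A_j|/3$, then we could group the parts into two sets of size at least $|A_j|/3$ and contradict (R1$'$). Let $C_j$ be a largest part. It satisfies (C1).

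Divide $C_j$ into $r-1$ nearly equal sets. By (R1), any set $Y$ of at least $\beta k$ vertices outside $A$ meets $\Omega(d|Y|)$ hyperedges that also meet $C_j$. So, for a suitable implicit constant, all but $O(\beta k)$ vertices outside $A$ have the property in (C2). Let $Z$ be the set of vertices outside $A\cup V_1$ with this property; then $|Z|\geq k/2$. Any set of at least $k/3$ vertices contains $\Omega(dk)$ hyperedges by (R1). By (R4), one of these shares at most one vertex with each other hyperedge of $F$. Choose such a hyperedge $e$ in $Z$. Then remove $e$ and its $O(d)$ neighbours from $Z$, and choose $f$ in the same way.
\end{proof}

Let $C=C_1\cup\dots\cup C_{r+1}$ and $X=[Q]^{r+1}$. We call the coordinates of an element of $X$ its \emph{digits}. Let $\lambda_v$ return the $j$th digit if $v\in C_j$, and let it be constant if $v\notin C$. Here $a=r+1$ and $b=1$, so $rb<a$. The definition of $H$ depends on $d$.

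\begin{case}
$d\geq(1+\eps)\log k$.
\end{case}

Here $V_1=\emptyset$. Take any $m>r$ and any $P$ from Lemma~\ref{lem:pattern}, with $P=K_q$ if $r=2$. Let $H$ be as in Definition~\ref{def:host}.

\begin{case}
$d<(1+\eps)\log k$.
\end{case}

Take $P=K_m^r$, where $m>r$ is a constant with $((m)_r/m^r)^2>1-\eps$. In this case, the vertices of $V_0$ can cause many unintended infections. We deal with this by including all of the hyperedges concerned from the start. To be precise, we modify Definition~\ref{def:host} in three steps.
\begin{itemize}
\item Delete the helpers with roles in $V_0$, along with their hyperedges. Standard maps are now defined only on $V\setminus V_0$.
\item For each $v\notin V_0\cup R\cup C$, identify all helpers with role $v$. We call the result a \emph{shared} helper and denote it simply by $v$.
\item After padding to $n$ vertices, add every $r$-set whose set of shared helpers is equal to $h\setminus V_0$ for some $h\in E(F)$ that meets $V_0$. We call these hyperedges \emph{wild}.
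\end{itemize}
By (L2), each such set $h\setminus V_0$ is a non-empty subset of $V_1$, and $V_1$ is disjoint from $R\cup C$. Thus, in both cases,
\begin{equation}
\label{eq:wild}
\text{every wild hyperedge has a shared helper, and all its shared helpers lie in $V_1$.}
\end{equation}
In particular, the hyperedges of $H$ with no helper are still those of $B$. Each standard map extends to an embedding of $F$ by sending $V_0$ to unused track vertices. So condition (a) of Lemma~\ref{lem:chain} and the bound \eqref{eq:length} remain valid.

\begin{lemma}
\label{lem:rigid}
In both cases, $H$ satisfies condition (b) of Lemma~\ref{lem:chain}.
\end{lemma}

\begin{proof}
Let $\varphi$ embed $F-g$ into $H$. We will show that $\varphi$ agrees with a standard map on $V\setminus V_0$. Say that $v\in V$ is \emph{fixed} if $\varphi(v)$ is a helper with role $v$.

\begin{claim}
\label{claim:most}
All but $O(\beta k)$ vertices are fixed.
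\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:most}]
Let $W$ be the set of vertices mapped to helpers. Helpers with roles in $V_1$ are shared, so at most $\beta k$ vertices are mapped to them. On the rest of $W$, the map sending $v$ to the role of $\varphi(v)$ is a homomorphism to $F$, by \eqref{eq:wild}. By Lemma~\ref{lem:almost}, all but $O(\beta k)$ vertices of $W$ are fixed. It remains to show that $|V\setminus W|<2r\beta k$.

By (T1), there is a homomorphism $\psi$ from $(F-g)[V\setminus W]$ to $P$ which depends only on the class of $\varphi(v)$. In Case~2, this is a colouring with $m$ colours, and (R3) gives $|V\setminus W|<\beta k$.

Now consider Case~1, and suppose that $|V\setminus W|\geq2r\beta k$. A helper whose role has no neighbour in $R$ has no neighbour in the track. So all but $O(d)$ fixed vertices have no neighbour in $V\setminus W$ in $F-g$. By (R1$'$), there are only $O(\beta k)$ fixed vertices, and hence $W$ is small. Also, $W\neq\emptyset$ by the choice of $P$.

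Suppose that $r\geq3$. By (R2$'$) and (L1), some hyperedge $h\neq g$ has exactly one vertex in $W$. Then $\varphi(h)$ is a standard hyperedge with a helper and at least two track vertices, which contradicts (C3).

Suppose that $r=2$, so that $\psi$ is a proper colouring with $q=\chi^--1$ colours. Each component of $(F-g)[W]$ is mapped to helpers of a single type. Its neighbours outside $W$ are therefore mapped into at most four classes, and they use at most four colours. The component is $2\beta^{1/4}d$-degenerate by (R2$'$), while $q=\Omega(d/\log d)$ by (R6). So it can be properly coloured with the other $q-4$ colours. This gives $\chi(F-g)\leq q$, a contradiction.
\end{proof}

For $v\notin V_0$, call a hyperedge $h\ni v$ \emph{clean at $v$} if $h\neq g$ and the set $h\setminus\{v\}$ avoids $R\cup V_1$ and is not in the link of any vertex of $R\setminus\{v\}$. By (R4) and (L2), all but $O(\beta d)$ of the hyperedges containing $v$ are clean at $v$.

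\begin{claim}
\label{claim:all}
Every vertex outside $V_0\cup R$ is fixed, and $\varphi(R)\subseteq V(B)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:all}]
Let $Y$ be the set of vertices outside $V_0\cup R$ which are not fixed. It is small by Claim~\ref{claim:most}. Consider any $v\notin V_0$ which lies in at most $r\beta^{1/4}d$ hyperedges meeting $Y\setminus\{v\}$. By (L3), at least $\eta d/3$ hyperedges $h$ are clean at $v$ and have $h\setminus\{v\}$ disjoint from $Y\cup A$.

For each such $h$, all vertices of $h\setminus\{v\}$ are fixed. In Case~2 their images are shared helpers outside $V_1$, so $\varphi(h)$ is not wild by \eqref{eq:wild}. Thus $\varphi(h)$ is the image under a standard map of a hyperedge $(h\setminus\{v\})\cup\{v'\}$ of $F$. If $\varphi(v)$ is a helper, then $v'$ is its role, which does not depend on $h$. The links of $v$ and $v'$ then have at least $\eta d/3$ common members, so $v'=v$ by (R4), and $v$ is fixed. If $\varphi(v)$ is a track vertex, then $v'\in R$, and cleanliness gives $v=v'\in R$.

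In neither event is $v$ in $Y$, so (R2$'$) implies that $Y=\emptyset$. The argument now applies to each $v\in R$. Such a vertex cannot be fixed, so it is mapped to the track.
\end{proof}

\begin{claim}
\label{claim:labels}
There are a type $\Gamma$ and a point $x\in X^r$ such that $\varphi(v)=(v,\Gamma,\lambda_v(x))$ for all $v\in C$. In Case~1, this holds for all $v\notin R$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:labels}]
By Claim~\ref{claim:all} and \eqref{eq:wild}, each hyperedge $h\neq g$ inside $A\setminus V_1$ is mapped to a standard hyperedge. So the vertices of $h\cap C$ are mapped to helpers of the same type, and those of $h\cap C_j$ are mapped to helpers with the same label. By (C1), type and label are constant on $\varphi(C_j)$. By (R1$'$), the type is the same for all $j$; call it $\Gamma$. Define $x$ by letting the label on $\varphi(C_j)$ supply the $j$th digits of $x_1,\dots,x_r$.

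In Case~1, let $Y$ be the set of vertices outside $R$ which are mapped to helpers of types other than $\Gamma$. No hyperedge other than $g$ meets both $Y$ and $V\setminus(R\cup Y)$. The latter set contains $C$, so $Y$ is small by (R1$'$). If $Y$ were non-empty, then (R2$'$) would give $v\in Y$ and a hyperedge which is clean at $v$ and has no other vertex in $Y$. This is impossible. Since $\lambda_v$ is constant for $v\notin C$, the claim follows.
\end{proof}

It remains to locate $\varphi(R)$. We use the notation $y_i,z_i,\mu_i,\nu_i,\Sigma_i$ belonging to $\Gamma$. Fix $i$. For each $j$, (C2) provides a hyperedge $h$ which is clean at $y_i$ and meets $C_j$. By Claim~\ref{claim:all} and \eqref{eq:wild}, $\varphi(h)$ is standard. Since it contains a helper from $\varphi(C_j)$, it is the image of a hyperedge $(h\setminus\{y_i\})\cup\{v'\}$, with $v'\in R$, under a map $\varphi_{\Gamma,x'}$ for which $x'_i$ and $x_i$ have the same $j$th digit. Cleanliness gives $v'=y_i$, and so $\varphi(y_i)=\mu_i(x'_i)$. As $\mu_i$ is injective, $x'_i$ does not depend on $j$. Hence $x_i=x'_i\in\Sigma_i$ and $\varphi(y_i)=\mu_i(x_i)$. In the same way, $\varphi(z_i)=\nu_i(x_i)$.

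We have shown that $x\in\Sigma$ and that $\varphi=\varphi_{\Gamma,x}$ on $V\setminus V_0$. So every hyperedge of $F$ which avoids $V_0$ is mapped to a standard hyperedge. All shared helpers are already occupied by vertices outside $V_0$, so every hyperedge of $F$ which meets $V_0$ is mapped to a wild hyperedge. These statements include the hyperedge $g$. Therefore $\varphi(F)\subseteq H$, and its hyperedges in the track are the consecutive pair $\varphi_{\Gamma,x}(e),\varphi_{\Gamma,x}(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:random}]
We begin with (i), which rests on the observation from~\cite{FMS3} that an isolated edge makes the process fast. If $d\leq k^{-2/3}$, then with high probability no two hyperedges meet. If $k^{-2/3}<d\leq(1/r-\eps)\log k$, then the expected number of isolated hyperedges is $(1+o(1))(dk/r)\mathrm e^{-rd}\to\infty$. Two intersecting $r$-sets cannot both be isolated hyperedges. For two disjoint $r$-sets, the probability that both are is $(1-p)^{-O(k^{r-2})}=1+o(1)$ times the product of the individual probabilities, so Chebyshev's inequality applies. Thus, with high probability, $F$ is empty or has an isolated hyperedge. Let $n\geq2k$. If anything is infected at all, then $H_1$ contains a copy of $F$. Every $r$-set disjoint from this copy is in $H_2$, and consequently $H_3$ is complete.

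Next, suppose that $d\geq(1/r+\eps)\log k$, and fix $m>r$. By Chernoff's bound, with high probability every set of at least $k/m$ vertices contains at least two hyperedges. Then no member of $F^-$ has a homomorphism to $K_m^r$, and so $\pi(F^-)\geq(m)_r/m^r$. Thus $\pi(F^-)>0$, and (iii) implies (ii) whenever $d\geq(1+\eps)\log k$.

In the range \eqref{eq:range}, Lemmas~\ref{lem:chain} and~\ref{lem:rigid} give $M_F(n)\geq T$, where $T$ satisfies \eqref{eq:length}. In Case~2, this proves (ii). In Case~1, it holds for a fixed $F$ with all choices of $m$ and $P$. Together with Lemma~\ref{lem:upper}, this proves (iii).

Finally, let $d>k^{1-\kappa}$. We check that the three hypotheses of Theorem~\ref{th:thick} hold with high probability.

For thickness, assign each $r$-set to one of the pairs inside it so that every pair receives $\Omega(k^{r-2})$ sets; a random assignment does this. Join a pair if one of the sets assigned to it is a hyperedge. These events are independent, so the shadow of $F$ can be coupled to contain $G^2(k,p')$ with $p'=\Omega(k^{-\kappa})$. A theorem of Riordan~\cite{Riordan} implies that, for fixed $j\geq3$, the graph $G^2(k,p')$ contains the $j$th power of a Hamilton cycle with high probability whenever $k(p')^j\to\infty$; see~\cite{KO}. Taking $j=5r$ shows that $F$ is thick.

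If $F$ is not self-stable, then some permutation $\sigma\neq\mathrm{id}$ of $V$ maps all but one of the hyperedges to hyperedges. Suppose that $\sigma$ moves $j$ vertices. It moves every $r$-set which contains a vertex $v$ but not $\sigma(v)$, and there are at least $\frac jr\binom{k-2}{r-1}$ of these. So we can select $\Omega(jk^{r-1})$ pairs $(h,\sigma(h))$ in which all of the $r$-sets are distinct. Independently for each pair, $h$ is a hyperedge and $\sigma(h)$ is not with probability at least $\eps p$. Hence $F$ fails to be self-stable with probability at most $\sum_{j\geq2}k^j\mathrm e^{-\Omega(jd)}=o(1)$.

To find an induced pair when $p\geq k^{-1/3}$, take $\lfloor k/(r+1)\rfloor$ disjoint sets of size $r+1$. Each contains exactly two hyperedges with probability at least $p^2\eps^{r-1}=\omega(1/k)$, so with high probability one of them does. When $p<k^{-1/3}$, split $V$ into two halves, expose the hyperedges inside each half, and choose one from each. The other $r$-sets in their union have not been exposed, and they are all absent with probability $1-O(p)$. This completes the proof.
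\end{proof}

\section{Open Problems}
\label{sec:open}

In the range between the thresholds in parts (ii) and (iii) of Theorem~\ref{th:random}, our upper and lower bounds differ by a factor which tends to $1$ as $k\to\infty$, but we have not found the leading constant for a given $F$. Vertices of degree one force wild hyperedges to appear, and these might reduce the density that the track can have.

\begin{question}
Does \eqref{eq:main} hold with high probability when $d=c\log k$ with $1/r<c<1$?
\end{question}

Proposition~\ref{prop:unstable} shows that a thick graph can lose a constant factor because its edges are forced to arrive in groups. We do not know whether there is always a leading constant in this situation.

\begin{question}
Does $M_F(n)/\ex(n,F^-)$ converge for every thick $r$-graph $F$? If so, is the limit always rational?
\end{question}

\end{document}
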